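\documentclass{amsart}
\usepackage{amssymb}

\title[Vector Fields with Algebraic Orbits over Countable Fields]{Vector Fields with Algebraic Orbits, Local Nilpotency, and Group Actions over Countable Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem*{thmfoc}{First Order Criterion}
\newtheorem*{prob*}{Problem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\name}[1]{\textsc{#1\/}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\be}{\begin{enumerate}}
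\newcommand{\ee}{\end{enumerate}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\symb}{symb}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
Let $X$ be an affine variety over an algebraically closed field of characteristic zero. We prove that an infinitesimal action of a connected linear algebraic group $G$ on $X$ comes from an algebraic action as soon as there is an orbit map $G\to X$ at every closed point. The new case is that of a countable field such as $\bar\QQ$. In particular, {\it a vector field whose trajectories through algebraic points are all polynomial is locally nilpotent}. For a vector field on $\AA^n$ with rational coefficients it suffices to test the points with integer coordinates.

The proof combines a $p$-adic argument with a {\it First Order Criterion}, which bounds the degrees of a Zariski-dense set of orbits whose variational equations are trivial. The general question, whether algebraicity of arbitrary trajectories can be tested on algebraic points, remains open.
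\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Trajectories through algebraic points}
Unless stated otherwise, $k$ denotes an algebraically closed field of characteristic zero. Varieties are irreducible, and points are $k$-points. A {\it vector field\/} on an affine variety $X$ is a $k$-derivation $D$ of the coordinate ring $\OOO(X)$. Its {\it trajectory\/} through $x\in X$ is the homomorphism
$$
\OOO(X)\to k[[s]],\qquad f\mapsto f_x:=\sum_{j\geq0}(D^jf)(x)\,\frac{s^j}{j!}.
$$
The trajectory is {\it algebraic\/} if the kernel defines a curve or a point, and {\it polynomial\/} if all $f_x$ belong to $k[s]$.

Over an uncountable field the trajectory through a very general point behaves like the one through the generic point. Over $\bar\QQ$ there are no very general points, and one is led to the following question.

\begin{prob*}
Let $D$ be a vector field over $\bar\QQ$ whose trajectories through all $\bar\QQ$-points are algebraic. Are all complex trajectories of $D$ algebraic?
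\end{prob*}

This is the first case of the analogue for vector fields of the Zariski dense orbit conjecture (see \cite{ABR11}, \cite{MS14}). The corresponding question for rational self-maps was answered by \name{Amerik} \cite{Am11}. For families of linear differential equations there is the specialization theorem of \name{Hrushovski} \cite{Hr02}. Arithmetic criteria and conjectures for the algebraicity of a single trajectory can be found in \cite{Bo01} and \cite{LL25}.

We do not solve the problem in general. We solve it, in every dimension, when the trajectories are polynomials in $s$, and when they are Laurent polynomials in $e^s$. These are the two cases relevant for group actions, and we know of no earlier treatment of either. In both cases the degrees of the trajectories turn out to be bounded.

\begin{thm}\label{rankone.thm}
Let $D$ be a vector field on an affine variety $X$, and let $U\subset X$ be a dense open set.
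\be
\item If $f_x\in k[s]$ for all $f\in\OOO(X)$ and all $x\in U$, then $D$ is locally nilpotent.
\item If $f_x\in k[e^s,e^{-s}]$ for all $f\in\OOO(X)$ and all $x\in U$, then $D$ is diagonalizable with integer eigenvalues.
\ee
\end{thm}

Part (1) is an exchange of quantifiers: if for all $f$ and $x$ one has $(D^Nf)(x)=0$ for large $N$, then for all $f$ one has $D^Nf=0$ for large $N$. For uncountable $k$ this is clear, since $X$ is not a countable union of proper closed subsets. For countable $k$ statements of this kind often fail. For instance, a function on $k\times k$ which is polynomial in each variable need not be a polynomial (see \cite{Pa78}), and the analogue of (1) over $\bar\FF_p$ is false (Remark~\ref{charp.rem}).

\subsection{Group actions}
Let $G$ be a connected linear algebraic group. For $\xi\in\Lie G$ we write $\xi_G$ for the corresponding right invariant vector field on $G$.

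\begin{defn}
Let $\Lie G\to\Der\OOO(X)$, $\xi\mapsto D_\xi$, be a linear map. An {\it orbit map at $x\in X$\/} is a morphism $\mu_x\colon G\to X$ such that $\mu_x(1)=x$ and $\mu_x^*\circ D_\xi=\xi_G\circ\mu_x^*$ for all $\xi\in\Lie G$.
\end{defn}

The next result is an algebraic counterpart of the integrability theorem of \name{Palais} \cite{Pa57}. Earlier algebraic versions, such as that of \name{Cohen-Draisma} \cite{CD03}, assume that the vector fields are locally finite. Here this is part of the conclusion.

\begin{thm}\label{action.thm}
Let $X$ be an affine variety and $\Lie G\to\Der\OOO(X)$ a linear map. Assume that there is an orbit map $\mu_x$ at every point $x$ of a dense open set $U\subset X$. Then there is an algebraic action of $G$ on $X$ such that $gx=\mu_x(g)$ for all $g\in G$ and $x\in U$.
\end{thm}

\subsection{Integer points and reduction modulo $p$}
On affine space much less is needed for local nilpotency.

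\begin{thm}\label{integer.thm}
For a derivation $D$ of $\QQ[x_1,\ldots,x_n]$ the following are equivalent.
\be
\item $D$ is locally nilpotent.
\item The trajectory through every point of $\ZZ^n$ is polynomial.
\item For infinitely many primes $p$, every class in $(\ZZ/p^2\ZZ)^n$ contains a point of $\ZZ^n$ with polynomial trajectory.
\item The points with polynomial trajectory are Zariski-dense in $\CC^n$, and $D$ is locally nilpotent modulo $p$ for infinitely many primes $p$.
\ee
\end{thm}

\subsection{Tangent vectors}
A Zariski-dense set of polynomial trajectories does not force local nilpotency (Remark~\ref{hermite.rem}). It does if one also follows tangent vectors. Denote by $\mm_x\subset\OOO(X)$ the maximal ideal of $x$.

\begin{thm}\label{square.thm}
Let $D$ be a vector field on an affine variety $X$ and let $S\subset X$ be Zariski-dense. Assume that for all $f\in\OOO(X)$ and $x\in S$ we have $D^Nf\in\mm_x^2$ for large $N$. Then $D$ is locally nilpotent.
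\end{thm}

Since $S$ may be countable, this has content even for $k=\CC$. It is a special case of the First Order Criterion of section~\ref{foc.sec}. To verify the hypothesis of the criterion we approximate a tangent vector $p$-adically by secants through algebraic points. This shows that the variational equation along an orbit has nilpotent $p$-curvature, and therefore regular singularities (sections~\ref{regular.sec} and~\ref{proofs.sec}).

\bigskip
\section{Orbits and variational equations}\label{foc.sec}

We treat the groups $H=\Ga$ and $H=\Gm$ together. The ring $B:=\OOO(H)$ is regarded as a subring of $k[[s]]$, stable under $\partial:=d/ds$:
$$
B=k[t],\ t=s\quad\text{if }H=\Ga,\qquad\qquad B=k[t,t^{-1}],\ t=e^s\quad\text{if }H=\Gm.
$$
We also use $\theta:=t\,d/dt$. Thus $\theta=t\partial$ for $\Ga$ and $\theta=\partial$ for $\Gm$. Finally, put
$$
q_N(z):=z^{2N}\quad\text{if }H=\Ga,\qquad\qquad q_N(z):=\prod_{j=-N}^{N-1}(z-j)\quad\text{if }H=\Gm.
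$$
Then $B$ is the increasing union of the kernels of the operators $q_N(\partial)$ on $k[[s]]$.

Let $D$ be a vector field on an affine variety $X$ and set $A:=\OOO(X)$. We say that $D$ {\it generates an $H$-action\/} if every $f\in A$ is annihilated by some $q_N(D)$. This means that $D$ is locally nilpotent, respectively diagonalizable with integer eigenvalues. The action is then given by $\exp(sD)\colon A\to A\otimes B$.

\begin{defn}
A point $x\in X$ is {\it $H$-integrable\/} if $f_x\in B$ for all $f\in A$. The homomorphism $f\mapsto f_x$ then defines a morphism $\gamma_x\colon H\to X$, the {\it orbit\/} of $x$. The {\it variational module\/} of $x$ is $E_x:=B\otimes_A\Omega_{A/k}$, with the connection
$$
\partial(b\otimes df):=\partial b\otimes df+b\otimes d(Df).
$$
We call $E_x$ {\it trivial\/} if it has a basis which is annihilated by $\partial$.
\end{defn}

A coherent module with connection is locally free \cite[Proposition~8.8]{Ka70}, so $E_x$ is a free $B$-module. Its fiber at $\tau\in H$ is the cotangent space of $X$ at $\gamma_x(\tau)$. In particular, the orbit of a smooth point consists of smooth points. The $B$-linear maps $E_x\to B$ commuting with $\partial$ correspond to the $k$-linear maps $\delta\colon A\to B$ satisfying
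\begin{equation}\label{variation.eq}
\delta(fg)=f_x\,\delta g+g_x\,\delta f,\qquad \delta(Df)=\partial(\delta f).
\end{equation}
We call these maps {\it variations\/} of the orbit. If $E_x$ is trivial, they generate the dual module of $E_x$.

\begin{rem}\label{conjugate.rem}
Let $X\subset\AA^\ell$ be closed, with coordinates $x_1,\ldots,x_\ell$. A point is $H$-integrable if and only if, for some $N$, all the functions $D^jq_N(D)x_i$ vanish at it. Assume that $X$, $D$ and an open set $U\subset X$ are defined over a subfield $k_0\subset k$, and that all points of $U$ are $H$-integrable. Let $y$ be a point of $U$ with values in an arbitrary field containing $k_0$. If the coordinates of $y$ are algebraic over $k_0$, then $y$ is $H$-integrable as well, because $k_0(y)$ has a $k_0$-embedding into $k$.
\end{rem}

We need the following lemma on arcs. It is a form of the idealistic Bertini theorem of \name{Teissier} \cite{Te77}, and we include a proof. Subscripts denote partial derivatives.

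\begin{lem}\label{arc.lem}
Let $P\in k[y,z_1,\ldots,z_r]$ be irreducible. There is a finite set $\Sigma\subset k$ with the following property. Let $\alpha=(y(\sigma),z(\sigma))\in k[[\sigma]]^{r+1}$ be an arc such that
$$
P(\alpha)=0,\quad (\nabla P)(\alpha)\neq0,\quad z(\sigma)\neq0,\quad z(0)=0,\quad y(0)\notin\Sigma.
$$
Then $P_y(\alpha)$ belongs to the ideal $\sigma\cdot\bigl(P_{z_1}(\alpha),\ldots,P_{z_r}(\alpha)\bigr)$ of $k[[\sigma]]$.
\end{lem}

\begin{proof}
Let $Z$ be the hypersurface $P=0$. We can assume that the $z_i$ do not all vanish on $Z$, since otherwise there is no such arc. By \cite{Hi64} there is a proper birational morphism $\tilde Z\to Z$, with $\tilde Z$ smooth, such that $J:=(z_1,\ldots,z_r)\OOO_{\tilde Z}$ defines a divisor whose support $\Delta$ has simple normal crossings. We can choose it to be an isomorphism over the smooth points of $Z$ with $z\neq0$. The intersections of components of $\Delta$ are smooth, and on each of them the function $y$ has finitely many critical values. Let $\Sigma$ be the set of all these values.

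The arc $\alpha$ lifts to $\tilde Z$, and the center $c$ of the lift lies on $\Delta$. Choose local parameters $w_1,\ldots,w_r$ at $c$ such that $\Delta$ is given by $w_1\cdots w_h=0$. Since $y(c)\notin\Sigma$, there is a $j>h$ with $(\partial y/\partial w_j)(c)\neq0$. The derivation
$$
\eta:=\Bigl(\frac{\partial y}{\partial w_j}\Bigr)^{-1}\frac{\partial}{\partial w_j}
$$
of $\OOO_{\tilde Z,c}$ satisfies $\eta(y)=1$. It preserves $J$, which is generated by a monomial in $w_1,\ldots,w_h$. Hence all $\eta(z_i)$ vanish at $c$. Applying $\eta$ to the equation $P=0$ gives $P_y=-\sum_i\eta(z_i)P_{z_i}$ in $\OOO_{\tilde Z,c}$, and it remains to pull this back along the arc.
\end{proof}

\begin{thmfoc}
Let $D$ be a vector field on an affine variety $X$. Assume that there is a Zariski-dense set $S\subset X$ of $H$-integrable points whose variational modules are trivial. Then $D$ generates an $H$-action.
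\end{thmfoc}

The idea is as follows. If $f_x\sim t^d$ for infinitely many $d$, then the exponent $d$ can be varied to first order. This produces a variation $t^d\log t$, which does not belong to $B$.

\begin{proof}
Fix a non-zero $f\in A$. We first show that $\deg_tf_x$ takes only finitely many values for $x\in S$ outside a proper closed subset of $X$.

(a) Let $K$ be the field of fractions of $A$. Extend $\theta$ to $A\otimes B$, and then to $K(t)$, by $\theta:=t(D+\partial)$ for $\Ga$ and $\theta:=D+\partial$ for $\Gm$. Put
$$
\sigma:=1/t,\qquad\lambda_0:=\theta f/f,\qquad\lambda_j:=\theta^j\lambda_0.
$$
Let $m\geq0$ be minimal such that $\sigma,\lambda_0,\ldots,\lambda_m$ are algebraically dependent over $k$, and let $P(\sigma,y_0,\ldots,y_m)$ be their irreducible relation. Write $P_j:=\partial P/\partial y_j$. Then $P_m(\sigma,\lambda_0,\ldots,\lambda_m)\neq0$, and $d\lambda_0,\ldots,d\lambda_{m-1}$ are linearly independent in $\Omega_{K(t)/k(t)}$. Therefore there is a non-zero $g\in A\otimes B$ such that $C:=(A\otimes B)[g^{-1}]$ has the following properties:
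\be
\item[(i)] $t$ and $f$ are units of $C$, so that all $\lambda_j$ belong to $C$;
\item[(ii)] $P_m(\sigma,\lambda_0,\ldots,\lambda_m)$ is a unit of $C$;
\item[(iii)] $\Omega_{C/B}$ is free, and $d\lambda_0,\ldots,d\lambda_{m-1}$ are part of a basis.
\ee

For $x\in S$ the trajectory extends to a $B$-algebra homomorphism $A\otimes B\to B$, $a\mapsto a_x$, which commutes with $\theta$. Let $t_0\in\{0,1\}$ be the value of $t$ at $s=0$, and write $g=(t-t_0)^ug'$ with $g'(\,\cdot\,,t_0)\neq0$. If $g'(x,t_0)\neq0$, then $g_x\neq0$, and the homomorphism extends to $C\to k(t)$. From now on we consider only such $x\in S$.

Set $d:=\deg_tf_x$. Expanding at $t=\infty$ we find
\begin{equation}\label{expansion.eq}
(\lambda_0)_x\in d+\sigma k[[\sigma]],\qquad(\lambda_j)_x\in\sigma k[[\sigma]]\quad\text{for }j\geq1.
\end{equation}
So $\alpha:=(\sigma,(\lambda_0)_x,\ldots,(\lambda_m)_x)$ is an arc on $P=0$, and $P_m(\alpha)\neq0$ by (ii). Define
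$$
\mu:=\min_{0\leq j\leq m}\ord_\sigma P_j(\alpha)<\infty.
$$

(b) We claim that $\ord_\sigma P_0(\alpha)=\mu$. Every variation $\delta$ extends to a $B$-linear derivation $C\to k(t)$ along $a\mapsto a_x$, and the extension commutes with $\theta$. Let $V\subset k(t)\subset k((\sigma))$ be the $k$-vector space of all the elements $\delta\lambda_0$. Applying $\delta$ to the relation $P=0$ we see that $V$ is annihilated by the operator
$$
L:=\sum_{j=0}^mP_j(\alpha)\,\theta^j.
$$
By (iii) the images of $d\lambda_0,\ldots,d\lambda_{m-1}$ in $k(t)\otimes_C\Omega_{C/B}=k(t)\otimes_BE_x$ are linearly independent. Since $E_x$ is trivial, the variations span the dual of this space. Hence the vectors
$$
(\delta\lambda_0,\ldots,\delta\lambda_{m-1})=(v,\theta v,\ldots,\theta^{m-1}v),\qquad v=\delta\lambda_0\in V,
$$
span $k(t)^m$, and so $\dim_kV\geq m$. It follows that $V$ contains elements of $m$ distinct orders $\nu_1,\ldots,\nu_m$ with respect to $\sigma$. None of them is zero, because $\delta\lambda_0=\theta(\delta f/f_x)$ has no constant term.

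Let $a_j\in k$ be the coefficient of $\sigma^\mu$ in $P_j(\alpha)$. The polynomial $I(z):=\sum_ja_jz^j$ is non-zero and of degree $\leq m$. Since $\theta\sigma^\nu=-\nu\sigma^\nu$, the lowest term of the equation $Lv=0$ gives $I(-\nu_i)=0$ for all $i$. Thus $I$ has $m$ distinct non-zero roots, and so $a_0=I(0)\neq0$. This proves the claim.

(c) Applying $\theta$ to $P(\alpha)=0$ gives
$$
\sigma P_\sigma(\alpha)=\sum_{j=0}^m(\lambda_{j+1})_x\,P_j(\alpha),
$$
hence $\ord_\sigma P_\sigma(\alpha)\geq\mu$ by \eqref{expansion.eq}. Let $\Sigma$ be the finite set of Lemma~\ref{arc.lem} for $y=y_0$ and $z=(\sigma,y_1,\ldots,y_m)$. It does not depend on $x$. If $d\notin\Sigma$, then the lemma yields $\ord_\sigma P_0(\alpha)\geq\mu+1$, contradicting (b). Therefore $\deg_tf_x\in\Sigma$.

(d) For $H=\Gm$ we can replace $D$ by $-D$ and $t$ by $t^{-1}$, and so the lowest exponent of $f_x$ is bounded too. In both cases there is an $N$ such that $q_N(\partial)f_x=0$ for a Zariski-dense set of points $x$. The function $q_N(D)f$ vanishes at all these points, hence is zero.
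\end{proof}

\begin{proof}[Proof of Theorem~\ref{square.thm}]
Every $x\in S$ is $\Ga$-integrable. For a tangent vector $\xi\in T_xX$ the formula $\delta_\xi f:=\sum_j\xi(D^jf)s^j/j!$ defines a map $A\to k[s]$ which satisfies \eqref{variation.eq}. A basis of $T_xX$ thus gives a homomorphism $E_x\to B^n$, $n=\dim T_xX$, which commutes with $\partial$ and is bijective on the fiber at $0$. Its kernel and cokernel carry connections, so they are free, and they have rank zero. Hence $E_x$ is trivial, and the criterion applies.
\end{proof}

\bigskip
\section{Nilpotent $p$-curvature}\label{regular.sec}

In this section $k$ is any field of characteristic zero. Let $E$ be a free $B$-module with a connection $\partial$. We fix a basis $v=(v_1,\ldots,v_n)^T$ and write $\partial v=Mv$. Suppose that a subring $R\subset k$ contains the coefficients of $M$, and that $\phi\colon R\to F$ is a homomorphism to a field of characteristic $p>0$. Applying $\phi$ to $M$ we obtain a module with connection $E^\phi$ over $F[t]$, respectively $F[t,t^{-1}]$. Its {\it $p$-curvature\/} is the linear endomorphism
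$$
\psi:=\partial^p\quad\text{if }H=\Ga,\qquad\qquad\psi:=\partial^p-\partial\quad\text{if }H=\Gm.
$$
In both cases we have
\begin{equation}\label{psi.eq}
q_{pr}(\partial)=\psi^{2r}\quad\text{on }E^\phi\quad\text{for all }r\geq1.
\end{equation}

By the theorem of \name{Katz} \cite[Theorem~13.0]{Ka70} and \name{Honda} \cite{Ho81}, nilpotent $p$-curvatures force regular singularities. We adapt their argument so that it uses only one prime and finitely many points.

\begin{prop}\label{trivial.prop}
There are a finitely generated subring $R\subset k$, containing the coefficients of $M$, and an integer $c$ such that $E$ is trivial whenever the following two conditions hold.
\be
\item For some homomorphism $\phi\colon R\to F$ to a field of characteristic $p>0$, the $p$-curvature of $E^\phi$ is nilpotent on the fibers at more than $c$ points $\tau\in F^*$.
\item For some embedding $R\hookrightarrow\CC$, the system $\partial Y=MY$ has trivial monodromy on $H(\CC)$.
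\ee
For $H=\Ga$ the second condition is automatic.
\end{prop}

\begin{proof}
(a) For each basis vector $v_a$ let $L_a\in k(t)[\theta]$ be the monic operator of minimal order $m_a$ which annihilates $v_a$ in $k(t)\otimes_BE$. Choose a non-zero maximal minor of the coordinate matrix of $v_a,\theta v_a,\ldots,\theta^{m_a-1}v_a$. Consider these minors, the entries of $M$, and the numerators and denominators of the coefficients of the $L_a$. They form a finite set of Laurent polynomials. Let $R$ be generated by their non-zero coefficients and by the inverses of these coefficients. Then, for every $\phi$, the operator $L_a^\phi$ is the minimal operator of $v_a\in E^\phi$, and its coefficients have the same orders at $0$ and $\infty$ as those of $L_a$.

Choose $h\geq1$ such that all exponents of $t$ in $M$ lie in $[-h,h]$, and set $c:=2nh$.

(b) Assume (1) and write $\psi v=\Psi v$. The exponents of $t$ in $\Psi$ lie in $[-ph,ph]$. Since $\psi$ commutes with $\partial$ we have $\partial\Psi=[M^\phi,\Psi]$, and so the coefficients of the characteristic polynomial of $\Psi$ are annihilated by $\partial$. They are therefore Laurent polynomials in $t^p$, with exponents (in $t^p$) in $[-nh,nh]$. All but the leading one have more than $c$ zeros in $F^*$, hence vanish identically. Thus $\psi^n=0$.

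It follows that $E^\phi$ is annihilated by a monic polynomial $Q\in F[\theta]$ with constant coefficients. We can take $Q=(\theta^p-\theta)^n$ for $\Gm$, and $Q=t^{pn}\partial^{pn}=\prod_{j=0}^{pn-1}(\theta-j)$ for $\Ga$. Division with remainder in $F(t)[\theta]$ gives $Q=Q_aL_a^\phi$ for some $Q_a$.

(c) Write $L_a^\phi=\theta^{m_a}+b_1\theta^{m_a-1}+\cdots+b_{m_a}$, and suppose that some $b_i$ has a pole at $\infty$. Then $w:=\max_i(\deg b_i)/i$ is positive. Give the term $b\,\theta^j$ the weight $\deg b+jw$. For a non-zero operator $L$ define $\symb L\in F[t,t^{-1},\Theta]$ by keeping the terms of maximal weight, and replacing $\theta$ by $\Theta$ and each coefficient by its leading term at $\infty$. Since $[\theta,b]=\theta(b)$ has degree $\leq\deg b$, and $w>0$, the symbol is multiplicative. But $\symb Q$ is a monomial, whereas $\symb L_a^\phi$ has at least two terms. This is a contradiction.

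Hence the coefficients of $L_a^\phi$, and so those of $L_a$, have no pole at $\infty$. The substitution $t\mapsto t^{-1}$, $\theta\mapsto-\theta$ shows that they have no pole at $0$ either. In other words, $L_a$ satisfies the condition of \name{Fuchs} at $0$ and $\infty$.

(d) By (2) the system $\partial Y=MY$ has a fundamental matrix which is holomorphic on $H(\CC)$. The entries of its $a$th row are annihilated by $L_a$. By (c) they have moderate growth at $0$ and $\infty$, and so they belong to $\CC[t]$, respectively $\CC[t,t^{-1}]$. The solutions with exponents in a given finite range are defined by linear equations over the field of fractions of $R$. Hence there is also a fundamental matrix $Y$ with entries in $B$. Its determinant has no zeros on $H$, and $Y^{-1}v$ is a basis of $E$ annihilated by $\partial$.
\end{proof}

\bigskip
\section{Integration of vector fields}\label{proofs.sec}

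The following lemma produces the hypothesis of the First Order Criterion. Again $k$ is algebraically closed.

\begin{lem}\label{secant.lem}
Let $D$ be a vector field on an affine variety $X$, and let $U\subset X$ be a smooth dense open set all of whose points are $H$-integrable. Then $E_x$ is trivial for every $x\in U$.
\end{lem}

\begin{proof}
(a) Choose a closed embedding $X\subset\AA^\ell$ and lift $D$ to a derivation $\tilde D$ of $k[x_1,\ldots,x_\ell]$. Put $\gamma:=\gamma_x$ and $E:=E_x$. Fix a basis $v_1,\ldots,v_n$ of $E$, where $n=\dim X$, and let $R$ and $c$ be as in Proposition~\ref{trivial.prop}. The elements $\omega_i:=1\otimes dx_i$ generate $E$, so that
$$
\omega_i=\sum_a\xi_{ia}v_a,\qquad v_a=\sum_i\zeta_{ai}\omega_i\qquad\text{with }\xi_{ia},\zeta_{ai}\in B.
$$
For $\tau\in H$ the vectors $\xi_a(\tau):=(\xi_{ia}(\tau))_i\in k^\ell$ form a basis of $T_{\gamma(\tau)}X$. Since $\gamma^{-1}(U)$ is open and non-empty, it contains a set $T$ of $c+1$ positive integers.

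Let $R'\supset R$ be a finitely generated subring of $k$ which contains the coefficients of $\tilde D$, $\gamma$, $\xi_{ia}$ and $\zeta_{ai}$, as well as the inverses of the elements of $T$. We can assume that $X$ and $U$ are defined over the field of fractions $k_0$ of $R'$.

(b) By the embedding theorem of \name{Lech} and \name{Cassels} (\cite{Le53}, \cite{Ca76}), a finitely generated domain of characteristic zero embeds into $\ZZ_p$ for infinitely many primes $p$. Fix an embedding $R'\subset\ZZ_p$ with $p>\max T$, and let $\phi\colon R'\to\FF_p$ be the reduction.

Let $\tau\in T$, and put $y:=\gamma(\tau)\in\ZZ_p^\ell$ and $\xi:=\xi_a(\tau)\in\ZZ_p^\ell$ for some $a$. There is a coordinate projection $\pi\colon X\to\AA^n$ which is \'etale at $y$. By the $p$-adic implicit function theorem, for large $r$ there is a point $y'\in U(\QQ_p)$, at which $\pi$ is \'etale, such that
$$
\pi(y')=\pi(y+p^r\xi)\qquad\text{and}\qquad y'\equiv y+p^r\xi\pmod{p^{r+1}}.
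$$
We fix such an $r\geq1$. Since $\pi(y')\in k_0^n$, the coordinates of $y'$ are algebraic over $k_0$. By Remark~\ref{conjugate.rem} the point $y'$ is $H$-integrable. So, for large $N$, the polynomials
$$
F_{N,i}:=q_N(\tilde D)\,x_i\in\ZZ_p[x_1,\ldots,x_\ell]
$$
vanish at both $y$ and $y'$. Taylor's formula gives
$$
0=F_{N,i}(y')-F_{N,i}(y)\equiv p^r\,(\nabla F_{N,i})(y)\cdot\xi\pmod{p^{r+1}},
$$
and therefore $(\nabla F_{N,i})(y)\cdot\xi_a(\tau)\equiv0\pmod p$ for all $i$, all $a$ and all large $N$.

These numbers are the coordinates, at $\tau$, of $1\otimes dF_{N,i}=q_N(\partial)\omega_i$ with respect to the basis $v$. The $\omega_i$ generate $E^\phi$, so \eqref{psi.eq} shows that $\psi$ is nilpotent on the fiber at $\tau$. The elements of $T$ are distinct and non-zero modulo $p$. Thus condition (1) of Proposition~\ref{trivial.prop} holds, which finishes the proof for $H=\Ga$.

(c) Now let $H=\Gm$, and embed $k_0$ into $\CC$. The trajectory $s\mapsto\gamma(e^s)$ is defined on all of $\CC$ and stays in the smooth locus of $X$. Hence the flow of $D$ along the segment from $0$ to $2\pi\sqrt{-1}$ is a holomorphic map $\Phi$ on a neighbourhood of $x$ in $X(\CC)$, and $\Phi(x)=x$. The system $\partial Y=MY$ is the linearization of $D$ along this trajectory, so its monodromy is $d\Phi_x$.

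Using an \'etale coordinate projection we see that the points of $U(\CC)$ which are algebraic over $k_0$ are dense near $x$ in the Euclidean topology. They are $\Gm$-integrable by Remark~\ref{conjugate.rem}, hence fixed by $\Phi$. Thus $\Phi$ is the identity near $x$, and condition (2) of Proposition~\ref{trivial.prop} holds as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rankone.thm}]
We can assume that $U$ is smooth. By Lemma~\ref{secant.lem} the First Order Criterion applies with $S=U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{action.thm}]
The group $G$ is generated by closed subgroups isomorphic to $\Ga$ or $\Gm$. Hence there are such subgroups $H_1,\ldots,H_r$ for which the multiplication $\pi\colon W:=H_1\times\cdots\times H_r\to G$ is surjective \cite[Proposition~7.5]{Hu75}. Let $\xi_i\in\Lie H_i$ correspond to $\partial$. For $x\in U$ the restriction of $\mu_x$ to $H_i$ shows that $x$ is $H_i$-integrable for $D_{\xi_i}$. By Theorem~\ref{rankone.thm} the vector field $D_{\xi_i}$ generates an action of $H_i$ on $X$.

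For $x\in U$ and $g\in G$, the maps $h\mapsto\mu_x(hg)$ and $h\mapsto h\,\mu_x(g)$ on $H_i$ are trajectories of $D_{\xi_i}$ through the same point. So
\begin{equation}\label{equiv.eq}
\mu_x(hg)=h\,\mu_x(g)\qquad\text{for }h\in H_i.
\end{equation}
Define a morphism $\beta\colon W\times X\to X$ by $\beta(h_1,\ldots,h_r,x):=h_1(\cdots(h_rx))$. Then $\beta(w,x)=\mu_x(\pi(w))$ for $x\in U$.

Extend a basis of $\pi^*\OOO(G)$ to a basis $(u_a)$ of $\OOO(W)$, and write $\beta^*f=\sum_au_a\otimes f_a$ for $f\in\OOO(X)$. If $u_a\notin\pi^*\OOO(G)$, then $f_a$ vanishes on $U$, hence is zero. Thus $\beta$ factors through a morphism $\mu\colon G\times X\to X$, and $\mu(g,x)=\mu_x(g)$ for $x\in U$. By density, $\mu(1,x)=x$ and $\mu(hg,x)=h\,\mu(g,x)$ for all $x\in X$ and $h\in H_i$, see \eqref{equiv.eq}. Writing $g'=h_1\cdots h_r$ we obtain $\mu(g'g,x)=\mu(g',\mu(g,x))$, and so $\mu$ is an action.
\end{proof}

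\bigskip
\section{Integer points and examples}

\begin{proof}[Proof of Theorem~\ref{integer.thm}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ and $(1)\Rightarrow(4)$ are clear.

Assume (3), and let $S\subset\ZZ^n$ be the set of points with polynomial trajectory. It maps onto $\FF_p^n$ for infinitely many $p$, hence is Zariski-dense. Let $x\in S$. The orbit $\gamma_x$ and the module $E_x$, with its basis $dx_1,\ldots,dx_n$, are defined over $\QQ$. Let $R\subset\QQ$ and $c$ be given by Proposition~\ref{trivial.prop}. Choose a prime $p>c+1$ as in (3) such that $R$ and the coefficients of $D$ and $\gamma_x$ are $p$-integral.

Let $\tau\in\{1,\ldots,c+1\}$, put $y:=\gamma_x(\tau)$, and let $\xi$ be a standard basis vector. By assumption there is a $y'\in S$ with $y'\equiv y+p\xi\pmod{p^2}$. For large $N$ the polynomial $D^Nx_i$ vanishes at $y$ and $y'$, and so $(\nabla D^Nx_i)(y)\cdot\xi\equiv0\pmod p$. As in the proof of Lemma~\ref{secant.lem}, this says that the $p$-curvature of $E_x$ is nilpotent at $\tau$. Hence $E_x$ is trivial, and the First Order Criterion gives (1).

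Now assume (4), and let $x\in\CC^n$ have a polynomial trajectory. Enlarge the ring $R$ of Proposition~\ref{trivial.prop} by the coefficients of $D$ and $\gamma_x$. Being finitely generated and of characteristic zero, it maps to a field of characteristic $p$ for all large $p$. Choose such a $p$ for which $D$ is locally nilpotent modulo $p$. Then $\partial^N(1\otimes dx_i)=1\otimes d(D^Nx_i)$ reduces to zero for large $N$, so the $p$-curvature is nilpotent at every point. Again $E_x$ is trivial, and (1) follows.
\end{proof}

We close with some remarks on the hypotheses.

\begin{rem}\label{hermite.rem}
In Theorem~\ref{square.thm} the ideal $\mm_x^2$ cannot be replaced by $\mm_x$. Consider on $\AA^4$ the vector field of the equation of \name{Hermite},
$$
D=\frac{\partial}{\partial u}+y\frac{\partial}{\partial x}+(uy-zx)\frac{\partial}{\partial y}.
$$
It is not locally nilpotent, since $y=e^{s^2/2}$ on the trajectory through $(u,x,y,z)=(0,0,1,0)$. For every integer $n\geq0$ the equation $h''=uh'-nh$ has a polynomial solution $h_n$ with $n$ simple roots. The points $(u,\,ah_n(u),\,ah_n'(u),\,n)$, where $a,u\in k$, have polynomial trajectories.

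These points are Zariski-dense. Otherwise they satisfy a non-zero equation $F(u,x,y,z)=0$, which we can take homogeneous in $(x,y)$. For large $n$ the rational function $h_n'/h_n$ is then a root of the non-zero polynomial $F(u,1,w,n)\in k[u][w]$. So $h_n$ divides the leading coefficient of this polynomial, whose degree is bounded independently of $n$. This is impossible.

In particular, the second half of condition (4) in Theorem~\ref{integer.thm} cannot be dropped. Neither can the first, as $x^2\,d/dx$ is locally nilpotent modulo every prime.
\end{rem}

\begin{rem}
Theorem~\ref{integer.thm} has no analogue for $\Gm$. For $D=xy\,\partial/\partial x$ on $\AA^2$ the trajectory through $(a,b)$ is $(ae^{bs},b)$. Thus all points of $\ZZ^2$ are $\Gm$-integrable, but $D$ does not generate a $\Gm$-action. Varying $b$ gives $a\,t^b\log t$, the logarithm which is detected in the proof of the First Order Criterion.
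\end{rem}

\begin{rem}\label{charp.rem}
Over $\bar\FF_p$ the formula
$$
s\cdot(x,y):=\Bigl(x,\;y+\sum_{j\geq1}\bigl(x^{p^{j!}}-x\bigr)s^{p^j}\Bigr)
$$
defines an action of the formal additive group on $\AA^2$. At every closed point the sum is finite, but the action is not algebraic.
\end{rem}

\begin{rem}
The proof of Lemma~\ref{secant.lem} uses that integrability is expressed by the vanishing of the functions $q_N(D)f$, whose coefficients are $p$-integral uniformly in $N$. We do not know a substitute for this when the trajectories are arbitrary algebraic curves. In particular, we do not know whether the variational equations have finite monodromy under the hypothesis of the Problem in the introduction.
\end{rem}

\end{document}
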